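\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\free}{\texorpdfstring{$\{\mathbf{3},\mathbf{2}+\mathbf{2}\}$}{\{3, 2+2\}}-free}
\newcommand{\twotwo}{\mathbf{2}+\mathbf{2}}
\newcommand{\dec}{^{\downarrow}}
\newcommand{\geqs}{\geqslant}
\newcommand{\leqs}{\leqslant}

\newtheorem{prop}{Proposition}

\title{\textbf{A direct bijection between \free{} naturally\\
labelled posets and permutations avoiding 12--34}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A poset on $[n]$ is naturally labelled if its order is contained in the usual
order of the integers. Bevan, Cheon and Kitaev proved that the \free{} posets
of this kind are in bijection with the permutations of $[n]$ that avoid 12--34.
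We give a short, self-contained proof, by showing that both families break
uniquely into the same pieces. As a by-product, we obtain their exponential
generating function and confirm their conjectured growth rate.
\end{abstract}

\section{Introduction}

Call a poset on a set of integers \emph{naturally labelled}, or NL, if $x<y$
whenever $x\prec y$. Such posets have been studied since Stanley's work on
$P$-partitions~\cite{Stanley1972}. Posets with no induced $\twotwo$ are the
interval orders of Fishburn~\cite{Fishburn1970}, and were linked to pattern
avoidance in~\cite{BMCDK2010}.

Our subject is the main theorem of Bevan, Cheon and
Kitaev~\cite[Proposition~10]{BCK2025}: the NL posets on $[n]$ that contain
neither a 3-element chain nor an induced $\twotwo$ are in bijection with the
permutations of $[n]$ avoiding the vincular pattern 12--34. Their proof, the
only earlier one that we know of, first encodes the posets as bicoloured
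permutations. It sends these to the permutations avoiding 43--12, by a map
whose verification takes several cases, and then reaches 12--34 through Wilf
equivalences of Elizalde~\cite{Elizalde2006}.

Here we go directly to 12--34, without colours, auxiliary patterns or quoted
results. We show that a poset and a permutation each amount to an unordered
collection of pieces, which we call bricks. On the permutation side, most of
these pieces already occur in the proof of Elizalde's lower bound for the
number of 12--34-avoiders~\cite[Proposition~5.1]{Elizalde2006}. What we add is
that, once the missing pieces are supplied, his construction produces every
avoider exactly once, and that the same pieces describe the posets.

In Section~\ref{sectPosets} we define bricks and decompose the posets.
Section~\ref{sectBijection} decomposes the permutations, which completes the
proof. Section~\ref{sectEnum} records two enumerative consequences, and
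Section~\ref{sectDiscussion} explains more fully what is owed to earlier work.

\section{\free{} naturally labelled posets}\label{sectPosets}

A poset is \emph{\free} if it has no chain $x\prec y\prec z$ and no induced
subposet $\twotwo$, the disjoint union of two 2-element chains. We write
$D(y)=\{x:x\prec y\}$ for the strict downset of $y$. An element is
\emph{isolated} if it is comparable to no other.

A \emph{brick} with \emph{pivot} $p$ is one of the following:
\begin{itemize}\itemsep0pt
\item the single integer $p$ (a \emph{trivial} brick);
\item a sequence $(L_1,H_1),\ldots,(L_k,H_k)$, with $k\geqs1$, formed from $2k$
disjoint nonempty finite sets of integers, such that $p\in H_1$ and
\[
\max L_i \;<\; p \;\leqs\; \min H_i \qquad\text{for every } i.
\]
\end{itemize}
A \emph{wall} on a finite set of integers is a set of bricks that between them
use each of its elements exactly once. We always list the bricks of a wall in
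decreasing order of their pivots.

\begin{prop}\label{propPosets}
The \free{} NL posets on $[n]$ are in bijection with the walls on $[n]$.
\end{prop}

\begin{proof}
Let isolated elements correspond to trivial bricks. It remains to match the
posets without isolated elements, on any finite set of integers, with the walls
on that set without trivial bricks.

In a \free{} poset without isolated elements, each element is either minimal or
maximal, and not both. The strict downsets of the maximal elements are nested:
if $x\in D(y)\setminus D(y')$ and $x'\in D(y')\setminus D(y)$, then $x\prec y$
and $x'\prec y'$ form an induced $\twotwo$. List the distinct ones as
$D_1\supsetneq\cdots\supsetneq D_m$, put $D_{m+1}=\varnothing$, and let
\[
L_i=D_i\setminus D_{i+1},\qquad H_i=\{y:D(y)=D_i\}\qquad(1\leqs i\leqs m).
\]
These $2m$ nonempty sets partition the poset, and
\begin{equation}\label{eqOrder}
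x\prec y \quad\Longleftrightarrow\quad
x\in L_j \text{ and } y\in H_i \text{ for some } i\leqs j.
\end{equation}
Conversely, for any sequence $(L_1,H_1),\ldots,(L_m,H_m)$ of disjoint nonempty
sets, \eqref{eqOrder} defines a poset with no isolated element, no 3-element
chain, and nested strict downsets, hence no induced $\twotwo$. The procedure
above recovers the sequence from this poset. Writing
$p_j=\min(H_1\cup\cdots\cup H_j)$, the poset is NL exactly when
\begin{equation}\label{eqNL}
\max L_j<p_j \qquad\text{for every } j.
\end{equation}

Now cut a sequence satisfying~\eqref{eqNL} in front of each pair $(L_j,H_j)$
for which $p_j\in H_j$, that is, wherever the running minimum takes a new
value. On each piece $p_j$ is constant, so by~\eqref{eqNL} the piece is a brick
with this pivot, and the pivots decrease from piece to piece. Conversely, if
nontrivial bricks are concatenated in decreasing order of their pivots, then
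$p_j$ is the pivot of the brick containing the $j$th pair. So~\eqref{eqNL}
holds, and cutting returns the same bricks.
\end{proof}

For example, the poset in Figure~\ref{figExample} has the isolated element $5$
and the sequence of pairs
$(\{2,4\},\{7,9\})$, $(\{6\},\{8\})$, $(\{1\},\{3\})$.
Here $(p_1,p_2,p_3)=(7,7,3)$, so the first two pairs form one brick and the
third forms another.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,baseline=(current bounding box.center)]
  \foreach \x in {0,1} \foreach \y in {0,1,2,3} \draw (\x,1.4)--(\y,0);
  \draw (2,0)--(2,1.4)--(3,0)--(3,1.4);
  \foreach \x/\t in {0/2,1/4,2/6,3/1,4/5}
    {\fill (\x,0) circle (2.5pt); \node[below=2pt] at (\x,0) {\small\t};}
  \foreach \x/\t in {0/7,1/9,2/8,3/3}
    {\fill (\x,1.4) circle (2.5pt); \node[above=2pt] at (\x,1.4) {\small\t};}
\end{tikzpicture}
\qquad
\begin{tabular}{c|c|c}
brick & pivot & word \\ \hline
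$(\{2,4\},\{7,9\}),\,(\{6\},\{8\})$ & 7 & 427968 \\
$5$ & 5 & 5 \\
$(\{1\},\{3\})$ & 3 & 13
\end{tabular}
\caption{A \free{} NL poset and its wall; the corresponding permutation is
427968513}\label{figExample}
\end{figure}

\subsection{Bijection with 12--34-avoiding permutations}\label{sectBijection}

By a \emph{word} we mean a finite sequence of distinct integers. An
\emph{ascent} is a pair $ab$ of adjacent letters with $a<b$; its \emph{bottom}
is $a$ and its \emph{top} is $b$. A word \emph{avoids} the vincular
pattern~\cite{BS2000} 12--34 if it has no ascent $ab$ and later ascent $cd$
with $b<c$.

Write $X\dec$ for the elements of a set $X$ in decreasing order. The
\emph{word of a brick} with pivot $p$ is just $p$ if the brick is trivial, and
otherwise is
\[
L_1\dec\;\,p\;\,(H_1\setminus\{p\})\dec\;\;L_2\dec\,H_2\dec\;\cdots\;
L_k\dec\,H_k\dec .
\]
In both cases the following is immediate.
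\begin{itemize}
\item[$(*)$] The first letter is at most $p$, the last letter is at least $p$,
and every ascent $ab$ satisfies $a\leqs p\leqs b$.
\end{itemize}
The \emph{word of a wall} is the concatenation of the words of its bricks, in
decreasing order of their pivots.

\begin{prop}\label{propWords}
The word of a wall avoids \textup{12--34}, and each word avoiding
\textup{12--34} is the word of exactly one wall.
\end{prop}

\begin{proof}
Consider the word of a wall. By $(*)$, each brick ends with a letter larger
than the first letter of the next, so every ascent lies within a brick. If an
ascent $ab$ precedes an ascent $cd$, their bricks have pivots $p\geqs q$, and
$(*)$ gives $c\leqs q\leqs p\leqs b$. Thus the word avoids 12--34.

For a nonempty word $w$, let $\lambda(w)$ be the smallest of its ascent tops
and its last letter. If $w$ is the word of a wall, then
\begin{equation}\label{eqLambda}
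\lambda(w)\text{ is the pivot of the last brick.}
\end{equation}
Indeed, by $(*)$ none of these letters is smaller than that pivot. The pivot is
itself one of them: it is the last letter if the brick is trivial, and an
ascent top otherwise.

We prove the second assertion by induction on length, the empty word coming
from the empty wall. Let $w$ be a nonempty word avoiding 12--34, and let
$p=\lambda(w)$. Write $w=uv$, where $u$ ends at the nearest letter to the left
of $p$ that is larger than $p$, and is empty if there is no such letter.

\smallskip
\emph{In any wall with word $w$, the last brick has pivot $p$ and word $v$.}
The pivot is $p$ by~\eqref{eqLambda}. The letters of this brick that precede
$p$ are smaller than $p$, whereas by $(*)$ the previous brick, if there is one,
ends with a letter larger than $p$.

\smallskip
\emph{Exactly one brick has pivot $p$ and word $v$.}
If $v$ begins with $p$, then $p$ is not an ascent top of $w$. So it is the last
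letter of $w$, and $v=p$ is the word of a trivial brick. Otherwise $p$ is an
ascent top. Call a letter \emph{low} if it is smaller than $p$ and \emph{high}
if not, and split $v$ into maximal stretches of low letters and of high
letters. The first stretch is low, the second begins with $p$, and the last is
high by the definition of $\lambda$. No ascent has a low top, again by the
definition of $\lambda$. No ascent after $p$ has a high bottom, since it would
form a 12--34 with the ascent ending at $p$. Hence, once $p$ is set aside,
every stretch is decreasing. The sets of letters of the stretches therefore
form a brick with pivot $p$ and word $v$. There is no other, because the sets
of such a brick must be these stretches.

\smallskip
By induction, $u$ is the word of exactly one wall, so at most one wall has word
$w$. If $u$ is nonempty then $\lambda(u)>p$, since its last letter exceeds $p$
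and its ascent tops are ascent tops of $w$ other than $p$. So,
by~\eqref{eqLambda}, all the pivots in the wall of $u$ exceed $p$, and adding
the brick of $v$ gives a wall with word $w$.
\end{proof}

For example, for $w=427968513$ the successive values of $\lambda$ are $3$, $5$
and $7$. The words $13$, $5$ and $427968$ are removed in turn, which recovers
the wall in Figure~\ref{figExample}.

The words of walls on $[n]$ are permutations of $[n]$, so
Propositions~\ref{propPosets} and~\ref{propWords} together prove the theorem of
Bevan, Cheon and Kitaev.

\begin{prop}\label{propMain}
For every $n$, sending a poset to the word of its wall is a bijection from the
\free{} naturally labelled posets on $[n]$ to the permutations of $[n]$ that
avoid \textup{12--34}.
\end{prop}

\subsection{Counting 12--34-avoiding permutations}\label{sectEnum}

Let $a_n$ be the number of permutations of $[n]$ avoiding 12--34 (sequence
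A113226 in~\cite{OEIS}), and let $S(r,k)$ denote a Stirling number of the second
kind. Since walls are sets of bricks, they are easy to count.

\begin{prop}\label{propEGF}
Let $c_1=1$, and for $m\geqs2$ let
\[
c_m\;=\;\sum_{r=1}^{m-1}\,\sum_{k\geqs1}k!\,(k-1)!\,S(r,k)\,S(m-r,k).
\]
Then
\[
\sum_{n\geqs0}a_n\frac{z^n}{n!}\;=\;
\exp\bigg(\sum_{m\geqs1}c_m\frac{z^m}{m!}\bigg).
\]
\end{prop}

\begin{proof}
Consider a brick with $k$ pairs on a given set of size $m\geqs2$, and suppose
that $r$ elements are smaller than its pivot. The $L_i$ form an arbitrary
ordered partition of the $r$ smallest elements, giving $k!\,S(r,k)$ choices.
The $H_i$ form an ordered partition of the rest, with the least of these in
$H_1$, giving $(k-1)!\,S(m-r,k)$ choices. So there are $c_m$ bricks on each
$m$-element set, and the exponential
formula~\cite[Section~5.1]{StanleyEC2} applies.
\end{proof}

The numbers $c_m$ begin $1,1,2,5,16,63$, and yield the known values
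$1,2,6,23,107,585$ of $a_1,\ldots,a_6$. The same double sum arises in work of
Ferraz de Andrade, Lundberg and Nagle, who prove that
$(c_{m+1}/m!)^{1/m}\to1/\log4$; see \cite[Corollary~1.5 and the remark after
Lemma~1.6]{FLN2015}. This lets us confirm \cite[Conjecture~13]{BCK2025}.

\begin{prop}\label{propGrowth}
$\lim\limits_{n\to\infty}(a_n/n!)^{1/n}=1/\log4$.
\end{prop}

\begin{proof}
By the result just quoted, $(c_n/n!)^{1/n}\to1/\log4$. Since $a_n\geqs c_n$,
the lower limit is at least $1/\log4$. Also, $\sum c_mz^m/m!$ is analytic for
$|z|<\log4$, and hence so is its exponential. Thus the upper limit is at most
$1/\log4$.
\end{proof}

\section{Discussion}\label{sectDiscussion}

The description of $(\twotwo)$-free posets by nested downsets is standard
(see~\cite{BMCDK2010}). The sequence of pairs in Proposition~\ref{propPosets}
is, in reverse order, the one used in \cite[Proposition~7]{BCK2025}; the new
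step is to cut it into bricks. Recovering a set of pieces from their
concatenation by cutting at record values is the idea behind Foata's
fundamental transformation, and Claesson~\cite{Claesson2001} used it to match
set partitions with permutations avoiding 1--23. Words made of alternating
monotone stretches of low and high letters are familiar as Callan
permutations~\cite{BH2015}.

The closest precursor of Proposition~\ref{propWords} is the proof of
\cite[Proposition~5.1]{Elizalde2006}. There Elizalde locates the successive
minima of the ascent tops of a 12--34-avoider. For his lower bound he
juxtaposes certain pieces in decreasing order of these letters, noting that the
results are distinct avoiders but that some avoiders are missed. His pieces are
the words of those bricks whose pivot is not their largest element. Exactly one
brick on each nonempty set is thereby left out. So, if $T(z)$ is the
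exponential generating function of his pieces, Proposition~\ref{propWords}
replaces his bounds $e^{T(z)}$ and $e^{T(z)+e^z+z-1}$ by the exact series
$e^{T(z)+e^z-1}$.

Two questions from~\cite{BCK2025} seem worth revisiting in terms of bricks. One
is the conjectured stretched exponential factor in the asymptotics of $a_n$,
which we have not treated here; Proposition~\ref{propEGF} turns it into a
question about the explicit series $\sum c_mz^m/m!$. The other is to find a
natural family of matchings counted by $a_n$.

\end{document}
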